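\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dv}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\Omega}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
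\newcommand{\bI}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\tilde\rho}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Stationary heat-conducting two-phase flows]
{Weak solutions for stationary heat-conducting compressible two-phase flows with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary Cahn--Hilliard--Navier--Stokes--Fourier equations for a compressible binary mixture in a bounded three-dimensional domain. The mixing entropy is the singular Flory--Huggins one, and it is multiplied by the unknown temperature. For forces and wall temperatures of any size, we construct weak solutions that satisfy the local balance of total energy and the entropy inequality. Vacuum is allowed, and the concentration lies in $(-1,1)$ wherever the density is positive. The viscosity and the mobility grow linearly in the temperature. With Navier slip, the result holds for adiabatic exponents $\gamma>10/9$ if the heat conductivity grows at least quadratically, and for $\gamma\ge5/4$ for any superlinear power growth. With no slip, it holds for $\gamma>5/3$. The singular potential is controlled through a regularization of linear growth and the mass constraint. Small exponents are reached by a weighted estimate of the capillary stress.
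\end{abstract}

\maketitle

\section{Introduction}

This paper concerns steady motions of a compressible mixture of two viscous fluids which conducts heat and whose phases meet along a diffuse interface. In a bounded domain $\om\subset\R^3$ the equations are
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\dv(\rho\bu)=0,\\
&\dv(\rho\bu\otimes\bu)+\na p=\dv(\bS_{ns}+\bS_c)+\bg,\\
&\dv(\rho c\bu)=\dv(M\na\mu),\\
&\rho\mu=\rho\big(\theta F'(c)+W'(c)\big)-\Delta c,\\
&\dv\bQ=\bg\cdot\bu .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $\bu$, the absolute temperature $\theta>0$, the chemical potential $\mu$, and the difference $c\in[-1,1]$ of the two mass fractions. The force is $\bg=\rho\bg_1+\bg_2$. With $\bD\bu$ the symmetric gradient, the stresses and the flux of total energy are
\begin{gather*}
\bS_{ns}=2\nu\big(\bD\bu-\tfrac13\dv\bu\,\bI\big)+\eta\dv\bu\,\bI,\qquad
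\bS_c=-\na c\otimes\na c+\tfrac12|\na c|^2\bI,\\
\bQ=\rho\big(\tfrac12|\bu|^2+e\big)\bu+p\bu-\bS_{ns}\bu-\mu M\na\mu-\kappa\na\theta .
\end{gather*}
The capillary contributions to a steady energy flux cancel, because $\frac12|\na c|^2\bu-\bS_c\bu=(\bu\cdot\na c)\na c$. We take the free energy
\begin{equation}\label{free}
\begin{gathered}
f=\frac{\rho^{\gamma-1}}{\gamma-1}+\theta\ln\rho+\theta(1-\ln\theta)+\theta F(c)+W(c),\\
F(c)=\tfrac12\big((1+c)\ln(1+c)+(1-c)\ln(1-c)\big),
\end{gathered}
\end{equation}
where $\gamma>1$ and $W\in C^2([-1,1])$. The choice $W=-\frac{\theta_c}{2}c^2$ gives the Flory--Huggins potential, which has one well where $\theta>\theta_c$ and two where $\theta<\theta_c$. The pressure, internal energy and entropy derived from $f$ are
\[
p=\rho^\gamma+\rho\theta,\qquad e=\frac{\rho^{\gamma-1}}{\gamma-1}+\theta+W(c),\qquad s=\ln\theta-\ln\rho-F(c).
\]
Smooth solutions satisfy the entropy balance
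\[
\dv(\rho s\bu-\kappa\na\ln\theta)=\Sigma:=\frac{\bS_{ns}:\na\bu+M|\na\mu|^2}{\theta}+\kappa|\na\ln\theta|^2 .
\]
The viscosities $\nu,\eta$ and the mobility $M$ are continuous functions of $(\theta,c)\in[0,\infty)\times[-1,1]$, and the conductivity $\kappa$ belongs to $C^1([0,\infty))$. We assume that, for some $\alpha>1$ and $C_0\ge1$,
\begin{equation}\label{coef}
C_0^{-1}\le\frac{\nu}{1+\theta},\ \frac{M}{1+\theta},\ \frac{\kappa}{(1+\theta)^\alpha}\le C_0,\qquad 0\le\frac{\eta}{1+\theta}\le C_0 .
\end{equation}

The masses are prescribed, and the wall exchanges heat with surroundings at temperature $\Theta$:
\begin{gather}
\int_\om\rho=m_1,\qquad\int_\om\rho c=m_2,\label{mass}\\
\p_\bn c=\p_\bn\mu=0,\qquad\kappa\,\p_\bn\theta+\theta=\Theta+\varsigma|\bu|^2\qquad\text{on }\p\om .\label{bc}
\end{gather}
Here $\bn$ is the outer normal, and $\varsigma=\varsigma_0(1+\theta)$, $\varsigma_0>0$, is the wall friction. The velocity obeys either Navier's condition
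\begin{equation}\label{slip}
\bu\cdot\bn=0,\qquad(\bS_{ns}\bn+\varsigma\bu)\times\bn=0\qquad\text{on }\p\om,
\end{equation}
or the no-slip condition
\begin{equation}\label{noslip}
\bu=0\qquad\text{on }\p\om .
\end{equation}
In both cases $\bQ\cdot\bn=\theta-\Theta$ on $\p\om$. Physical constants that play no role have been set equal to one.

Compressible Cahn--Hilliard fluids were introduced by Lowengrub and Truskinovsky \cite{LT}. Abels and Feireisl \cite{AF} proposed the gradient energy used here and constructed global weak solutions of the isothermal evolution problem with a regular potential. Basari\'c and Giorgini \cite{BG} treated the logarithmic potential. For the isothermal stationary problem with a regular potential, Liang and Wang \cite{LW,LW2} obtained weak solutions when $\gamma>4/3$.

The work closest to ours is that of Liang, Liu, Shuai and Wang \cite{LLSW}. They solved the isothermal stationary problem with the logarithmic potential and no slip, for $\gamma>3/2$ if $\bg_1$ is curl free and for $\gamma>5/3$ in general. A steady Allen--Cahn variant with a logarithmic potential was studied by Axmann and Mucha \cite{AM}.

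Less is known when the temperature is an unknown. Thermodynamically consistent models are derived in \cite{HMR,FK}. Eleuteri, Rocca and Schimperna \cite{ERS} and Lasarzik \cite{La} analyzed incompressible ones, and our treatment of the diffusive dissipation follows \cite{ERS}. For compressible fluids, Feireisl, Petcu and She \cite{FPS} proved global existence for an evolutionary model of Allen--Cahn type.

The large-data theory of a single steady heat-conducting gas was developed by Mucha and Pokorn\'y \cite{MP} and by Novotn\'y and Pokorn\'y \cite{NP}; see \cite{GP} for recent work on hard-sphere pressures. With slip, Jessl\'e, Novotn\'y and Pokorn\'y \cite{JNP} obtained entropy solutions for $\gamma>1$ and the local energy balance for $\gamma>5/4$, under restrictions on the heat conductivity.

We know of no large-data existence theorem for the three-dimensional system \eqref{sys}, even with a regular potential. Our aim is to prove one for the singular potential. Let $\bX$ be the space of $\bu\in H^1(\om;\R^3)$ with $\bu\cdot\bn=0$ on $\p\om$ in the case \eqref{slip}, and let $\bX=H^1_0(\om;\R^3)$ in the case \eqref{noslip}.

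\begin{definition}[Weak solution]\label{def}
Suppose that, for some $r>1$,
\[
0\le\rho\in L^{\gamma r},\quad\bu\in\bX,\quad\mu,\ \ln\theta,\ (1+\theta)^{\alpha/2}\in H^1,\quad c\in W^{2,r},\quad|c|\le1 .
\]
We call $(\rho,\bu,\theta,\mu,c)$ a weak solution if \eqref{mass} holds, all integrands below are integrable, and the following statements hold for all $\phi\in C^\infty(\ob)$ and $\Phi\in C^\infty(\ob;\R^3)\cap\bX$.
\begin{enumerate}
\item For $b(y)=y$, and for each $b\in C^1([0,\infty))$ whose derivative vanishes for large $y$,
\begin{equation}\label{ren}
\int_\om b(\rho)\bu\cdot\na\phi=\int_\om\big(\rho b'(\rho)-b(\rho)\big)\dv\bu\,\phi .
\end{equation}
\item Momentum and concentration are balanced:
\begin{gather}
\int_\om(\bS_{ns}+\bS_c-\rho\bu\otimes\bu-p\bI):\na\Phi+\ib\varsigma\bu\cdot\Phi=\int_\om\bg\cdot\Phi,\label{mom}\\
\int_\om(\rho c\bu-M\na\mu)\cdot\na\phi=0 .\notag
\end{gather}
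\item One has $|c|<1$ a.e.\ in $\{\rho>0\}$ and $\p_\bn c=0$ on $\p\om$. Equation $\eqref{sys}_4$ holds in $L^1$, with $\rho\theta F'(c)=0$ on $\{\rho=0\}$.
\item Total energy is balanced:
\begin{equation}\label{en}
\ib(\theta-\Theta)\phi=\int_\om\bQ\cdot\na\phi+\int_\om\bg\cdot\bu\,\phi .
\end{equation}
\item If $\phi\ge0$, then
\begin{equation}\label{ent}
\int_\om\Sigma\phi+\ib\frac{\Theta+\varsigma|\bu|^2}{\theta}\phi\le\ib\phi+\int_\om(\kappa\na\ln\theta-\rho s\bu)\cdot\na\phi .
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $\om\subset\R^3$ be a bounded domain with smooth boundary, and assume \eqref{free} and \eqref{coef} with $\alpha>1$. Let
\[
\bg_1,\bg_2\in L^\infty(\om;\R^3),\qquad\Theta\in C^1(\ob),\quad\min\Theta>0,\qquad|m_2|<m_1 .
\]
Put $\alpha_*=\min\{\alpha,2\}$ and suppose that
\begin{equation}\label{gam}
\gamma>\frac{5\alpha_*}{5\alpha_*-1}\ \text{ in the case \eqref{slip}},\qquad\gamma>\frac53\ \text{ in the case \eqref{noslip}}.
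\end{equation}
Then there is a weak solution in the sense of Definition \ref{def}. In the case \eqref{noslip} with $\frac32<\gamma\le\frac53$, the same conclusion holds, except that \eqref{en} is asserted only for constant $\phi$.
\end{theorem}

\begin{remark}
With slip, the theorem covers $\gamma>10/9$ when $\alpha\ge2$, and $\gamma\ge5/4$ for every $\alpha>1$. In particular it covers the gas exponents $5/3$, $7/5$ and $4/3$. No condition is placed on $\na\times\bg_1$. We do not reach all $\gamma>1$: the first bound in \eqref{gam} is needed to absorb the capillary stress in \eqref{hold} below.
\end{remark}

\begin{remark}
At constant temperature, a constant concentration solves the phase equations for every flow. Here it does not. For a smooth solution with $\rho>0$ and constant $c$, equation $\eqref{sys}_3$ makes $\mu=\theta F'(c)+W'(c)$ constant. If $m_2\ne0$, this forces $\theta$ to be constant. Thus temperature differences separate the mixture, and the problem does not reduce to that of a single fluid.
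\end{remark}

\noindent{\bf Outline of the proof and key ideas.}
We start from the idea of \cite{LLSW}. A steady flow has no energy inequality that bounds the potential. One therefore regularizes the potential so that it grows only linearly, and uses the elliptic equation for $c$ with the constraint $|m_2|<m_1$ to bound its derivative and the mean of $\mu$. The use of the constraint goes back to \cite{KNP}; see also \cite{BG}. We adapt this idea to the weight $\theta$ in Lemma \ref{static}. Three further steps are needed.

First, the entropy inequality bounds $\bu$, $\na\mu$ and $\na\sqrt\theta$ by the data alone, as in \cite{NP}. In \cite{BG,LLSW}, equation $\eqref{sys}_4$ is tested by the derivative of the potential. We test it by $\p_cf-\mu$ and absorb the new term $F'(c)\na\theta\cdot\na c$ by means of $|F'|^2\le F''$. This bounds $\Delta c/\sqrt\rho$ in $L^2$, although $\theta$ has no positive lower bound.

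Second, we build an approximation in which mass, momentum, concentration and heat are carried by one divergence-free flux. The entropy inequality then survives at every level, and the energy balance has a single error term.

Third, for small $\gamma$ we test the momentum equation by fields like $(x-y)|x-y|^{-\beta}$, a method developed in \cite{PS,BN,FSW,JNP}. The capillary stress enters the resulting inequality with the wrong sign. We control it by comparing $c$ with $\tanh(\mu/\Lambda)$, where $\Lambda$ depends on the temperature and on the weight (Lemma \ref{cap}). The weight is a power of the potential generated by the stresses. As a result, multiplication by $p+\rho|\bu|^2$ maps $H^1$ into some $L^r$ with $r>1$, and this controls all convective fluxes. Compactness of the density is obtained by the method of Lions \cite{Lions} and Feireisl \cite{Fe,FN}.

Section 2 treats the singular potential and introduces the approximate system. Section 3 solves that system and removes the artificial diffusion. Section 4 contains the estimates that are uniform in the artificial pressure, and Section 5 completes the proof. Two compactness lemmas are proved in the Appendix.

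\medskip
\noindent{\bf Notation.} We write $\int=\int_\om$ and $\|\cdot\|_l=\|\cdot\|_{L^l(\om)}$. The mean of $v$ is $(v)_\om$, the conjugate exponent of $l$ is $l'$, and a bar denotes a weak limit. Subsequences are not relabeled. Throughout,
\[
c_0=\frac{m_2}{m_1}\in(-1,1),\qquad\frac1q=\max\Big\{\frac34,\ \frac12+\frac1{3\alpha}\Big\},\qquad\text{so that}\quad\frac65<q\le\frac43 .
\]
We use Korn's inequality in the form
$\|\bu\|_{H^1}\le C(\|\bD\bu-\frac13\dv\bu\,\bI\|_2+\|\bu\|_{L^2(\p\om)})$.
It follows by compactness from the version with $\|\bu\|_2$ on the right; see the appendix of \cite{FN}.

\section{Regularization and Approximate System}

\subsection{The singular potential}
If $c=\tanh y$, then $F'(c)=y$ and $F''(c)=\cosh^2y$. Hence
\begin{equation}\label{FF}
|F'|^2\le F''\qquad\text{on }(-1,1).
\end{equation}
In \cite{LLSW}, linear growth comes from cancelling the quadratic parts of the convex and concave terms. In \eqref{free} these terms carry the different weights $\theta$ and $1$, so we treat them separately. We extend $W$ to a $C^2$ function that is affine for $c\ge2$ and for $c\le-2$. For $L>0$ we let $F_L\in C^1(\R)$ equal $F$ on $[-\tanh L,\tanh L]$ and be affine outside, with slopes $\pm L$.

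Put $k_0=(1-|c_0|)/2$. Considering $|c|\ge1-k_0$ and $|c|<1-k_0$ separately, we find for all large $L$ that
\begin{equation}\label{knp}
F_L'(c)(c-c_0)\ge k_0|F_L'(c)|-C\qquad(c\in\R),
\end{equation}
with $C$ independent of $L$. The same inequality holds for $F$ on $(-1,1)$.

\begin{lemma}\label{static}
Let $\tr,\theta,h\in C(\ob)$, with $\tr$ and $\theta$ positive. There is a unique pair $(c,\ell)\in\bigcap_{l<\infty}W^{2,l}\times\R$ such that $\max|c|<1$ and
\[
\Delta c=\tr\big(\theta F'(c)-h-\ell\big),\qquad\p_\bn c=0,\qquad\int\tr(c-c_0)=0 .
\]
The quantities $|\ell|$, $\|F'(c)\|_\infty$ and $\|c\|_{W^{2,l}}$ are bounded in terms of the sup norms of $\tr^{\pm1}$, $\theta^{\pm1}$ and $h$. The map $(\tr,\theta,h)\mapsto(c,\ell)$ is continuous into $C^1(\ob)\times\R$.
\end{lemma}

\begin{proof}
Minimize $\frac12\int|\na c|^2+\int\tr(\theta F_L(c)-hc)$ under the constraint, on which $\|c-c_0\|_2\le C\|\na c\|_2$. A minimizer solves the equation with $F_L$ in place of $F$ and with a multiplier $\ell$. Test by $c-c_0$. The multiplier drops out, and \eqref{knp} gives
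\[
\|\na c\|_2^2+k_0\int\tr\theta|F_L'(c)|\le C+C\|\na c\|_2 .
\]
Integrating the equation now bounds $\ell$. Thus $B=\max(|h+\ell|/\theta)$ is bounded independently of $L$, and we may take $L>B$. Testing by $(c-\tanh B)^+$ and $(-c-\tanh B)^+$ gives $|c|\le\tanh B$, so $F_L'(c)=F'(c)$. Elliptic regularity gives the remaining bound.

Uniqueness follows by testing the difference of two equations by the difference of the solutions. Continuity follows from the bounds and uniqueness.
\end{proof}

At each level of the approximation, $c$ will solve
\begin{equation}\label{ceq}
\Delta c=\tr z,\quad z=\theta F'(c)+W'(c)-\mu,\quad|c|<1\ \text{a.e.},\quad\p_\bn c=0,\quad\int\tr(c-c_0)=0,
\end{equation}
where $\tr=\rho+\delta$, $\delta\in(0,1)$, $\rho\ge0$ and $\int\rho=m_1$.

\begin{lemma}\label{zlem}
Let $c\in H^1$ solve \eqref{ceq}, with $\tr(\theta+|\mu|+|z|)\in L^1$. Then
\begin{equation}\label{mean}
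|(\mu)_\om|\le C\int\tr\big(1+\theta+|\mu-(\mu)_\om|\big).
\end{equation}
If moreover $\theta,\mu,c\in C^1(\ob)$, $\min\theta>0$ and $\max|c|<1$, then
\begin{equation}\label{zest}
\int\tr z^2+\int\theta F''(c)|\na c|^2+\int|\na c|^2\le C\big(1+\|\na\mu\|_2^2+\|\na\sqrt\theta\|_2^2\big).
\end{equation}
The constant depends only on $\om$, $m_1$, $m_2$ and $\sup(|W'|+|W''|)$.
\end{lemma}

\begin{proof}
Testing by $c-c_0$ and using the constraint, we get
\[
\int\tr\theta F'(c)(c-c_0)\le\int\tr\big(\mu-(\mu)_\om-W'(c)\big)(c-c_0).
\]
By \eqref{knp}, $\int\tr\theta|F'(c)|$ is bounded by the right side of \eqref{mean}. Since $\int\tr z=0$, this proves \eqref{mean}.

Testing by $z$ gives
\[
\int\tr z^2+\int(\theta F''+W'')|\na c|^2=\int\na\mu\cdot\na c-\int F'\,\na\theta\cdot\na c .
\]
By \eqref{FF}, $|F'\,\na\theta\cdot\na c|\le\frac12\theta F''|\na c|^2+2|\na\sqrt\theta|^2$. Finally,
$\|\na c\|_2^2=-\int\tr zc\le\|\tr\|_1^{1/2}\|\sqrt{\tr}z\|_2$, and \eqref{zest} follows.
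\end{proof}

The next lemma serves in all three limit passages. It is proved in the Appendix.

\begin{lemma}\label{comp}
Let $\bu_n\in\bX$, $\mu_n$, $\ln\theta_n$ and $(1+\theta_n)^{\alpha/2}$ be bounded in $H^1$. Let $c_n$ be bounded in $W^{2,r}$, $r>1$, with $|c_n|<1$ a.e. Then a subsequence converges weakly in these spaces and a.e., the limit has $\theta>0$, and the following hold.
\begin{itemize}
\item[(i)] $\theta_n\to\theta$ in $L^3(\om)$, $(\theta_n,\bu_n)\to(\theta,\bu)$ in $L^2(\p\om)$, and $\na c_n\to\na c$ in $L^{l}$ for $l<2r$. The quantities $\bS_{ns}$, $M\na\mu$, $\bS_{ns}\bu$, $\mu M\na\mu$, $\kappa\na\theta$ and $\kappa\na\ln\theta$ converge weakly in $L^1$ to the same expressions in the limit functions.
\item[(ii)] The left side of \eqref{ent} is lower semicontinuous along the subsequence.
\item[(iii)] Suppose $\Delta c_n=\tr_nz_n$, with $z_n$ as in \eqref{ceq}, $\tr_n\to\tr$ in $L^1$ and $\|\sqrt{\tr_n}z_n\|_2\le C$. Then $|c|<1$ a.e.\ in $\{\tr>0\}$, $\Delta c=\tr z$ and $\|\sqrt{\tr}z\|_2\le C$. Here $z$ is given by \eqref{ceq} on $\{\tr>0\}$ and is zero elsewhere.
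\end{itemize}
\end{lemma}

\subsection{The approximate system}
Let $\eps,\delta\in(0,1)$, $N\in\mathbb N$ and $\Gamma=\gamma+12$. Define
\begin{gather*}
\bm=\rho\bu-\eps\na\rho,\qquad p_\delta=p+\delta\rho^\Gamma,\qquad\cH(\rho)=\frac{\rho^\gamma}{\gamma-1}+\frac{\delta\rho^\Gamma}{\Gamma-1},\qquad\kappa_N=\kappa+\frac1{N\theta},\\
\bS^\eps=\bS_{ns}+\eps|\bD\bu|^2\bD\bu,\qquad\bj^\eps=(M+\eps|\na\mu|^2)\na\mu,\qquad D^\eps=\bS^\eps:\na\bu+\bj^\eps\cdot\na\mu .
\end{gather*}
Choose increasing finite-dimensional spaces $\bX_N\subset\bX$ and $Y_N\ni1$ of functions smooth on $\ob$, whose unions are dense in $\bX\cap W^{1,4}$ and in $W^{1,4}$. We seek $\bu\in\bX_N$ and $\mu\in Y_N$ such that, for all $\Phi\in\bX_N$ and $\psi\in Y_N$,
\begin{equation}\label{app}
\left\{\begin{aligned}
&\dv\bm=0,\qquad\p_\bn\rho=0,\qquad\textstyle\int\rho=m_1,\\
&\textstyle\int\bS^\eps:\na\Phi+\ib\varsigma\bu\cdot\Phi=t\int\big(p_\delta\dv\Phi+(\bg-(\bm\cdot\na)\bu-\rho z\na c)\cdot\Phi\big),\\
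&\textstyle\int\bj^\eps\cdot\na\psi=-t\int\psi\,\bm\cdot\na c,\\
&c\text{ solves \eqref{ceq}},\\
&-\dv(\kappa_N\na\theta)=D^\eps+t\big(\eps\cH''(\rho)|\na\rho|^2-\rho\theta\dv\bu-\bm\cdot\na\theta+\theta\bm\cdot\na F(c)\big),
\end{aligned}\right.
\end{equation}
together with
\begin{equation}\label{appbc}
\kappa_N\p_\bn\theta+\theta=\Theta_t+\varsigma|\bu|^2\quad\text{on }\p\om,\qquad\Theta_t=1+t(\Theta-1).
\end{equation}
We need the case $t=1$. The values $t\in(0,1)$ serve as a homotopy, and for them $W$ is replaced by $W(t\,\cdot)/t$.

\begin{remark}
The quartic terms will allow us to test by $\phi\bu$ and $\phi\mu$ after $N\to\infty$. The weight $\tr=\rho+\delta$ keeps $z$ bounded in $L^2$ while $\eps\to0$.
\end{remark}

We also record a pressure estimate. Let $1<r<\frac32$, $p_\delta,\mathbb G\in L^r$, $\mathbf h\in L^1$ and $\int\rho=m_1$. If $\na p_\delta=\dv\mathbb G+\mathbf h$ in $\mathcal D'(\om)$, then
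\begin{equation}\label{bog}
\|p_\delta\|_r\le C\big(1+\|\theta\|_1+\|\mathbb G\|_r+\|\mathbf h\|_1\big),
\end{equation}
with $C$ independent of $\delta$. Indeed, the Bogovskii operator \cite{NS} inverts the divergence from mean-free $L^{r'}$ into $W_0^{1,r'}\subset L^\infty$. This bounds $\|p_\delta-(p_\delta)_\om\|_r$. The mean is then controlled because $p_\delta\le C(1+\theta)$ on $\{\rho\le2m_1/|\om|\}$, a set of measure at least $|\om|/2$.

\section{Approximate System \eqref{app}--\eqref{appbc}}

\subsection{Existence of solutions}
The approximate fluxes of entropy and energy are
\begin{align*}
\mathbf s^\eps&=(\ln\theta-F(c))\bm-\rho\ln\rho\,\bu+\eps\na(\rho\ln\rho),\\
\mathbf e^\eps&=(\theta+W(c))\bm+\cH(\rho)\bu-\eps\na\cH(\rho),\\
\bQ^\eps&=\mathbf e^\eps+\tfrac12|\bu|^2\bm+p_\delta\bu-\bS^\eps\bu-\mu\bj^\eps-\kappa\na\theta .
\end{align*}

\begin{theorem}\label{thmeps}
For $\eps,\delta\in(0,1)$ there are $0\le\rho\in W^{1,6}$, $\bu\in\bX\cap W^{1,4}$, $\mu\in W^{1,4}$, $c\in H^2$, and $\theta$ with $\ln\theta,(1+\theta)^{\alpha/2}\in H^1$, which have the following properties.

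The first four lines of \eqref{app} hold weakly with $t=1$, for all $\Phi\in\bX\cap W^{1,4}$ and $\psi\in W^{1,4}$. Inequality \eqref{ent} holds with $\mathbf s^\eps$ in place of $\rho s\bu$. For $\phi\in C^\infty(\ob)$ and nondecreasing $B\in C^1([0,\infty))$,
\begin{gather}
\ib(\theta-\Theta)\phi=\int\bQ^\eps\cdot\na\phi+\int(\bg\cdot\bu-\eps z\na\rho\cdot\na c)\phi,\label{eneps}\\
\int B(\rho)\dv\bu\le0 .\label{mono}
\end{gather}
Finally, with $C$ independent of $\eps$ and $\delta$, one has $\eps\|\na\sqrt\rho\|_2^2\le C$ and
\begin{equation}\label{basic}
\|\bu\|_{H^1}+\|\na\mu\|_2+\|\na\ln\theta\|_2+\|\na(1+\theta)^{\alpha/2}\|_2+\ib\frac1\theta+\|\na c\|_2+\|\sqrt{\tr}z\|_2\le C .
\end{equation}
\end{theorem}

Two consequences of \eqref{basic} will be used repeatedly. On at least half of $\p\om$, the value of $\theta$ is at most twice its boundary mean. Poincar\'e's inequality and the embeddings of $H^1$ therefore give
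\begin{equation}\label{therm}
\|(1+\theta)^{\alpha/2}\|_{H^1}^{2/\alpha}+\|\theta\|_{3\alpha}+\|\theta\|_{L^2(\p\om)}+\|\ln\theta\|_{H^1}+\|\bS_{ns}\|_q\le C\Big(1+\ib\theta\Big).
\end{equation}
Next, apply elliptic regularity to \eqref{ceq} and use the Gagliardo--Nirenberg inequality $\||\na c|^2\|_r\le C\|c\|_\infty\|c\|_{W^{2,r}}$. This gives
\begin{equation}\label{creg}
\|c\|_{W^{2,r}}+\||\na c|^2\|_r\le C\big(1+\|\tr\|_{r/(2-r)}^{1/2}\big),\qquad1<r\le2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmeps}]
{\it Step 1. The fixed point map.}
For $\bu\in\bX_N$, the solutions of $\dv\bm=0$, $\p_\bn\rho=0$ form a line spanned by a nonnegative function \cite{DV}. Hence $\eqref{app}_1$ has a unique solution $\rho[\bu]$. It is smooth, and it is positive on $\ob$ by the strong maximum principle and Hopf's lemma. The $L^l$ theory of the Neumann problem gives
\begin{equation}\label{neu}
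\eps\|\na\rho\|_l\le C_l\|\rho\bu\|_l,\qquad1<l<\infty .
\end{equation}
Take $l=6$ and use $\|\rho\|_\infty\le\iota\|\na\rho\|_6+C_\iota m_1$ with $\iota$ small. We obtain
\begin{equation}\label{rho6}
\|\rho\|_{W^{1,6}}\le C(\eps,\|\bu\|_6).
\end{equation}
By regularity and uniqueness, $\bu\mapsto\rho[\bu]\in C^1(\ob)$ is continuous.

The function $\mathcal K(\theta)=\int_1^\theta\kappa_N$ is a $C^2$ diffeomorphism of $(0,\infty)$ onto $\R$. Hence $\Upsilon(\xi)=(\mathcal K^{-1}(\xi)-1)/\xi$ extends to a positive $C^1$ function on $\R$. Let $Y_N^0$ be the mean-free part of $Y_N$, and set
\[
\mathcal W=\bX_N\times Y_N^0\times C^1(\ob)\times C(\ob).
\]
Given $t\in[0,1]$ and $(\hat\bu,\hat\mu,\hat\xi,\hat c)\in\mathcal W$, we proceed in three stages.
\begin{itemize}
\item Put $\rho=\rho[\hat\bu]$ and $\theta=\mathcal K^{-1}(\hat\xi)$. Let $(c,\ell)$ be given by Lemma \ref{static} with $h=\hat\mu-W'(\hat c)$, and put $z=\Delta c/\tr$.
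\item Solve $\eqref{app}_{2,3}$ for $(\bu,\mu^0)\in\bX_N\times Y_N^0$, with $\hat\bu$ in place of $\bu$ on the right sides. These are strictly convex coercive problems. Constant $\psi$ are admissible since $\int\bm\cdot\na c=0$.
\item Let $-\Delta\xi$ equal the right side of $\eqref{app}_5$, where $D^\eps$ is computed from $(\bu,\mu^0)$ and the other terms from $\hat\bu$. Impose $\p_\bn\xi+\Upsilon(\hat\xi)\xi=t(\Theta-1)+\varsigma|\bu|^2$ on $\p\om$.
\end{itemize}
Set $\mathbb A_t(\hat\bu,\hat\mu,\hat\xi,\hat c)=(\bu,\mu^0,\xi,tc)$. On bounded sets, $\xi$ and $c$ are bounded in every $W^{2,l}$. Thus $\mathbb A$ is continuous and compact, and $\mathbb A_0=0$. A fixed point with $t>0$ solves \eqref{app}--\eqref{appbc}, with $\mu=\mu^0+\ell$. By the Leray--Schauder theorem, it suffices to bound all such fixed points in $\mathcal W$.

{\it Step 2. Bounds independent of $N$ and $t$.}
For $B\in C^2(0,\infty)$, equation $\eqref{app}_1$ gives
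\begin{equation}\label{renB}
\dv(B(\rho)\bu-\eps\na B(\rho))+(\rho B'-B)\dv\bu+\eps B''|\na\rho|^2=0 .
\end{equation}
Since $(\rho B'-B)'=\rho B''$, integration proves \eqref{mono}. Multiply $\eqref{app}_5$ by $\phi/\theta$, where $\phi\ge0$. Use \eqref{renB} with $B=\rho\ln\rho$, and drop the nonnegative term containing $\cH''$. The result is
\begin{multline}\label{entN}
\int\Big(\frac{D^\eps}{\theta}+\kappa_N|\na\ln\theta|^2+t\eps\frac{|\na\rho|^2}{\rho}\Big)\phi+\ib\frac{\Theta_t+\varsigma|\bu|^2}{\theta}\phi\\
\le\ib\phi+\int(\kappa_N\na\ln\theta-t\mathbf s^\eps)\cdot\na\phi .
\end{multline}
Take $\phi=1$. By \eqref{coef} and Korn's inequality, this bounds $\|\na\sqrt\theta\|_2$ and the first five terms of \eqref{basic}. Then \eqref{zest} bounds the other two, as well as $\int\theta F''|\na c|^2$. By \eqref{rho6}, \eqref{creg} and $\tr\ge\delta$,
\begin{equation}\label{fixeps}
\|\rho\|_{W^{1,6}}+\|z\|_2+\|c\|_{H^2}\le C(\eps,\delta).
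\end{equation}

Now insert $\theta F'=z+\mu-W'$, and \eqref{renB} with $B=\cH$, into $\eqref{app}_5$. This gives the balance of internal energy
\begin{equation}\label{inten}
\dv(t\mathbf e^\eps-\kappa_N\na\theta)+tp_\delta\dv\bu=D^\eps+t(z+\mu)\,\bm\cdot\na c .
\end{equation}
Integrate it, and eliminate $D^\eps$ by taking $\Phi=\bu$ and $\psi=\mu$ in \eqref{app}. We find
\[
\ib(\theta-\Theta_t)=t\int\bg\cdot\bu-t\eps\int z\na\rho\cdot\na c\le C(\eps,\delta).
\]
Thus the quantities in \eqref{therm} are bounded by $C(\eps,\delta)$. By \eqref{mean}, so is $\|\mu\|_{H^1}$. Taking $\Phi=\bu$ and $\psi=\mu$ once more, and using Korn's inequality in $L^4$, we get
\begin{equation}\label{W14}
\|\bu\|_{W^{1,4}}+\|\mu\|_{W^{1,4}}\le C(\eps,\delta).
\end{equation}

{\it Step 3. The bound in $\mathcal W$.}
In this step the constants may depend on $N$. The functions $\bu$ and $\mu$ are bounded in $C^1$, by finite dimensionality. Hence $\rho$ is bounded in $C^1$ and away from zero. Let $\frac1l=\frac12+\frac1{6\alpha}$, so that $\frac32<l<2$. By \eqref{FF},
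\[
|\na\theta|+\theta|\na F(c)|\le\sqrt\theta\,\big(2|\na\sqrt\theta|+\sqrt{\theta F''}\,|\na c|\big),
\]
and this is bounded in $L^l$. So $\Delta\xi$ is bounded in $L^l$, and the Neumann datum $\Theta_t-\theta+\varsigma|\bu|^2$ is bounded in $W^{1,l}$. Moreover $|\xi|\le C((1+\theta)^{\alpha+1}+|\ln\theta|)$ is bounded in $L^1$. Therefore $\xi$ is bounded in
\[
W^{2,l}\subset C(\ob)\cap W^{1,l^*},\qquad l^*=\frac{3l}{3-l}>3 .
\]
In particular, $\theta$ lies between two positive constants, and Lemma \ref{static} bounds $F'(c)$ and $\na c$ uniformly. Repeating the elliptic estimate with $l^*$ in place of $l$ bounds $\xi$ in $C^1(\ob)$. This gives a solution of \eqref{app}--\eqref{appbc} with $t=1$.

{\it Step 4. The limit $N\to\infty$.}
By Step 2, Lemma \ref{comp} applies. Also $\rho_N$, $\bu_N$ and $\mu_N$ converge uniformly, $z_N\rightharpoonup z$ in $L^2$, and $\na c_N\to\na c$ in $L^3$. Applying \eqref{neu} to differences of the equations gives $\na\rho_N\to\na\rho$ in $L^6$.

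Choose $\Phi_N\in\bX_N$ with $\Phi_N\to\bu$ in $W^{1,4}$, and test $\eqref{app}_2$ by $\bu_N-\Phi_N$. This function tends to zero uniformly and weakly in $W^{1,4}$. The pressure converges in $L^2$, and the factors in the other lower order terms are bounded in $L^1$. Hence $\int\bS_N^\eps:\na(\bu_N-\Phi_N)\to0$. The stress $\bS^\eps$ computed from $(\theta_N,c_N,\Phi_N)$ converges in $L^{4/3}$, so monotonicity gives $\|\bD(\bu_N-\Phi_N)\|_4\to0$. The same argument applies to $\mu_N$. Thus $(\bu_N,\mu_N)$ converges in $W^{1,4}$, and $D^\eps_N$ converges in $L^1$.

We can now pass to the limit in the first four lines of \eqref{app}, in \eqref{mono}, and in the weak form of \eqref{inten}. In the latter, $N^{-1}\na\ln\theta_N\to0$ in $L^2$. Combining the limit of \eqref{inten} with the limit equations tested by $\Phi=\phi\bu$ and $\psi=\phi\mu$ gives \eqref{eneps}.

It remains to pass to the limit in \eqref{entN}. Put $y_N=(N\theta_N)^{-1/2}$. By \eqref{entN} with $\phi=1$, the sequence $y_N$ is bounded in $H^1$. It tends to zero a.e., hence in $L^2$. So the extra flux $(N\theta_N)^{-1}\na\ln\theta_N=-2y_N\na y_N$ tends to zero in $L^1$. Also $\na(\rho_N\ln\rho_N)$ converges weakly in $L^2$, since $\na\sqrt{\rho_N}$ is bounded there. Lemma \ref{comp} now gives the entropy inequality. The stated bounds follow by lower semicontinuity.
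\end{proof}

\subsection{$\eps$-limit for the solutions}

\begin{theorem}\label{thmdel}
For each $\delta\in(0,1)$ there is $(\rho,\bu,\theta,\mu,c)$ satisfying \eqref{basic}, with $p_\delta\in L^q$ and $c\in W^{2,12/7}$, which is a weak solution up to the following changes:
\begin{itemize}
\item $p$ is replaced by $p_\delta$, and $\rho e$ by $\rho e+\delta\rho^\Gamma/(\Gamma-1)$;
\item in \eqref{mom}, and only there, $\bg$ is replaced by $\bg+\delta z\na c$;
\item item {\rm(3)} of Definition \ref{def} and the second constraint in \eqref{mass} are replaced by \eqref{ceq}.
\end{itemize}
\end{theorem}

We need a compactness lemma for the density, whose proof is in the Appendix. Fix a smooth, concave, nondecreasing function $T$ with $T(y)=y$ on $[0,1]$ and $T=2$ on $[3,\infty)$. Put $T_k(y)=kT(y/k)$. We call $(\rho,\bu)$ \emph{renormalized} if \eqref{ren} holds for all $b\in C^1$ that are constant for large $y$.

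\begin{lemma}\label{dens}
Let $(\bu_n,\theta_n,c_n)$ converge as in Lemma \ref{comp}. Let $\delta_n\to\delta\ge0$, $0\le\rho_n\rightharpoonup\rho$ in $L^\gamma$, and $p_n=\rho_n^\gamma+\delta_n\rho_n^\Gamma+\rho_n\theta_n$. Assume the following, for some $r>1$.
\begin{itemize}
\item[(a)] $p_n$ and $|\bm_n|(1+|\bu_n|)$ are bounded in $L^r$, where $\dv\bm_n=0$ in $\mathcal D'(\om)$.
\item[(b)] In $\mathcal D'(\om)$,
\[
\dv(\bu_n\otimes\bm_n)+\na p_n=\dv(\bS_{ns,n}+\mathbb G_n)+\mathbf h_n,
\]
where $\mathbb G_n$ converges in $L^r$ and $\mathbf h_n$ is bounded in $L^1$.
\item[(c)] Either all $(\rho_n,\bu_n)$ are renormalized, or else $\int T_k(\rho_n)\dv\bu_n\le0$ for all $k,n$, $\rho\in L^2$, and $\int\rho\bu\cdot\na\phi=0$ for all $\phi\in C^\infty(\ob)$.
\end{itemize}
Then $(\rho,\bu)$ is renormalized, and a subsequence of $\rho_n$ converges to $\rho$ in $L^1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmdel}]
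Consider the solutions of Theorem \ref{thmeps}. Constants may depend on $\delta$, but not on $\eps$.

{\it Step 1. Estimates.}
Put $R=1+\|\rho\|_\Gamma$. By \eqref{basic}, \eqref{creg} with $r=12/7$, and \eqref{neu},
\[
\|z\|_2\le C,\qquad\|\na c\|_4\le C\|c\|_{W^{2,12/7}}\le CR^{1/2},\qquad\|\bm\|_4+\eps\|\na\rho\|_4\le CR .
\]
So \eqref{eneps} with $\phi=1$ bounds the quantities in \eqref{therm} by $CR^{3/2}$. Take $\Phi=\bu$ and $\psi=\mu$ in \eqref{app}, and use \eqref{mono} with $B=\rho^\gamma+\delta\rho^\Gamma$. This yields
\[
\eps\|\bD\bu\|_4^4+\eps\|\na\mu\|_4^4\le C\big(\|\rho\|_6\|\theta\|_3+\|\rho\|_{12}\|\na c\|_4+R\big)\le CR^{5/2}.
\]
Apply \eqref{bog} with $r=q$, $\mathbb G=\bS^\eps-\bu\otimes\bm$ and $\mathbf h=\bg-\rho z\na c$. It gives
\[
\delta\|\rho\|_{\Gamma q}^\Gamma\le\|p_\delta\|_q\le CR^2 .
\]
Hence $R$ and all the quantities above are bounded. By \eqref{mean}, $\mu$ is bounded in $H^1$.

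Testing $\eqref{app}_1$ by $\rho$ gives $\eps\|\na\rho\|_2^2\le C$. By \eqref{neu}, $\eps\na\rho$ is bounded in $L^l$, where $\frac1l=\frac1{\Gamma q}+\frac16<\frac14$. Therefore, as $\eps\to0$,
\begin{equation}\label{van}
\eps\na\rho\to0\ \text{ in }L^4,\qquad\eps|\bD\bu|^3+\eps|\na\mu|^3\to0\ \text{ in }L^{4/3}.
\end{equation}

{\it Step 2. Passage to the limit.}
We have $-\rho z\na c=\dv\bS_c+\delta z\na c$. Also $\bS_c\bn\cdot\Phi=0$ on $\p\om$ for $\Phi\in\bX$. So $\eqref{app}_2$ reads
\[
\int(\bS^\eps+\bS_c-\bu\otimes\bm-p_\delta\bI):\na\Phi+\ib\varsigma\bu\cdot\Phi=\int(\bg+\delta z\na c)\cdot\Phi .
\]
Lemma \ref{comp} applies. So does Lemma \ref{dens}, with $\mathbb G=\bS_c+\eps|\bD\bu|^2\bD\bu$ and the second alternative in (c). Thus $\rho$ converges a.e., and the limit is renormalized. With \eqref{van} and Lemma \ref{comp}, we obtain the limits of the first four lines of \eqref{app}.

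In \eqref{eneps}, the term $\eps z\na\rho\cdot\na c$ and the quartic fluxes tend to zero in $L^1$ by \eqref{van}. The terms $(\theta+W+\frac12|\bu|^2)\bm$, $(\cH+p_\delta)\bu$ and $\eps\cH'(\rho)\na\rho$ converge in measure. They are bounded in a Lebesgue space with exponent greater than one, because
\[
\frac13+\frac14<1,\qquad\frac{\Gamma-1}{\Gamma q}+\frac1l=\frac1q+\frac16<1 .
\]
Hence they converge in $L^1$, the last one to zero. The other terms of $\bQ^\eps$ are covered by Lemma \ref{comp}.

Finally, $\|\eps\na(\rho\ln\rho)\|_1\le C\eps\|\na\sqrt\rho\|_2\le C\sqrt\eps$. So $\mathbf s^\eps\to\rho s\bu$ in $L^1$, and Lemma \ref{comp} gives \eqref{ent}.
\end{proof}

\section{Approximate System with Artificial Pressure}

\subsection{Uniform in $\delta$ estimates}
Let $(\rho,\bu,\theta,\mu,c)$ be given by Theorem \ref{thmdel}. From now on, constants do not depend on $\delta$. Set
\[
\Pi=1+p_\delta+\rho|\bu|^2,\qquad G=|\bS_{ns}|+|\na c|^2,\qquad A=1+\|\Pi\|_1,\qquad\omega=\frac1{\alpha_*}.
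\]
Both $\Pi$ and $G$ belong to $L^q$, and $\tr\le2\Pi^{1/\gamma}$.

\begin{proposition}\label{prop}
Assume \eqref{gam}. There is $r>1$ such that
\begin{gather}
\|\Pi v\|_r\le C\|v\|_{H^1}\qquad\text{for all }v\in H^1,\label{mult}\\
\|\mu\|_{H^1}+\|\ln\theta\|_{H^1}+\|(1+\theta)^{\alpha/2}\|_{H^1}+\|c\|_{W^{2,r}}\le C .\label{rest}
\end{gather}
\end{proposition}

The proof rests on the following estimate of the capillary stress. It involves neither the mean of $\mu$ nor the thermal pressure $\rho\theta$.

\begin{lemma}\label{cap}
For every $K>0$ and every $w\in H^1\cap L^\infty$ with $w\ge1$,
\[
\int w|\na c|^2\le C\Big(K+\int\frac{|\na w|^2}{w}+\int\tr w+K^{-\omega}\int\tr w^{1+\omega}\Big).
\]
\end{lemma}

\begin{proof}
Define
\[
\lambda=1+(w/K)^\omega,\qquad\Lambda=\lambda+\theta,\qquad y=\mu/\Lambda,\qquad k=\tanh y .
\]
Then $F'(k)=y$ and $\mu=(\lambda+\theta)y$. Since $|c|<1$, we have $y(c-k)\le|y|(1-\tanh|y|)\le1$. By the monotonicity of $F'$,
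\begin{equation}\label{zk}
z(c-k)=\theta\big(F'(c)-F'(k)\big)(c-k)-\lambda y(c-k)+W'(c)(c-k)\ge-C\lambda .
\end{equation}
Next, $|y|\le\cosh^2y$ and $|\na\lambda|\le\lambda|\na w|/w$. Therefore
\[
|\na k|\le\frac{|\na\mu|+|\na\theta|}{\Lambda}+\frac{|\na w|}{w},
\]
and in particular $k\in H^1$. From $w\le K\Lambda^{\alpha_*}$ and $\Lambda\ge1+\theta$ we get $w\Lambda^{-2}\le K(1+\theta)^{\alpha_*-2}\le K$. With \eqref{basic}, this gives
\[
\int w|\na k|^2\le CK+C\int\frac{|\na w|^2}{w}.
\]
Now test \eqref{ceq} by $(c-k)w$ and use \eqref{zk}:
\[
\int w|\na c|^2\le\int w|\na c||\na k|+2\int|\na c||\na w|+C\int\tr\lambda w .
\]
Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
{\it Step 1. Reduction to the kinetic energy.}
Identity \eqref{en} with $\phi=1$ gives $\ib\theta\le C+C\int\rho|\bu|\le CA^{1/2}$. By \eqref{therm},
\begin{equation}\label{SA}
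\|\theta\|_{3\alpha}+\|\theta\|_{L^2(\p\om)}+\|\bS_{ns}\|_q\le CA^{1/2}.
\end{equation}
Let $1<r\le\min\{q,2-1/\gamma\}$. Then $r/(2-r)\le\gamma r$, so \eqref{creg} gives $\||\na c|^2\|_r\le C\|\Pi\|_r^{1/2}$. By \eqref{basic}, $\|\delta z\na c\|_1\le C\sqrt\delta$. Since $A\le C\|\Pi\|_r$, inequality \eqref{bog} yields
\begin{equation}\label{red}
\|\Pi\|_r\le C\big(\|\Pi\|_r^{1/2}+\|\rho|\bu|^2\|_r\big).
\end{equation}
Once \eqref{mult} is known, $v=1$ bounds $\|\Pi\|_r$. Then \eqref{rest} follows, after decreasing $r$, from \eqref{therm}, \eqref{creg}, and \eqref{mean} combined with \eqref{mult} for $v=\mu-(\mu)_\om$. So we only have to prove \eqref{mult}.

{\it Step 2. The no-slip case.}
Let $\gamma>3/2$ and $r=\min\{q,3-3/\gamma\}$. This exponent is admissible in Step 1, and $3r/(3-r)\le\gamma r$. Hence
\[
\|\rho|\bu|^2\|_r\le C\|\rho\|_{3r/(3-r)}\le C\|\Pi\|_r^{1/\gamma},
\]
and \eqref{red} bounds $\|\Pi\|_r$. If $\gamma>5/3$, then $r>6/5$, and \eqref{mult} holds with the exponent $6r/(6+r)>1$. From now on we assume \eqref{slip}.

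{\it Step 3. A pointwise inequality between potentials.}
Let $d$ be the distance to $\p\om$. On a thin collar inside $\ob$, define the reflection $\mathcal R(x)=x-2d\na d$. The point $\mathcal R(x)$ has distance $d(x)$ from $\om$, so
\[
|x-y|\le3|\mathcal R(x)-y|\qquad\text{for }y\in\om .
\]
Let $\chi\ge0$ be a smooth cutoff, supported in the collar and equal to one near $\p\om$. For $\beta,\iota\in(0,1)$, put $h(x)=(|x|^2+\iota^2)^{1-\beta/2}/(2-\beta)$. Then $\na h$ is bounded on bounded sets, uniformly in $\iota$, and
\[
(1-\beta)(|x|^2+\iota^2)^{-\beta/2}\,\bI\le\na^2h\le(|x|^2+\iota^2)^{-\beta/2}\,\bI .
\]
For $y\in\om$ consider the smooth, uniformly bounded field
\[
\Phi(x)=\na h(x-y)+\chi(x)\na_x\big[h(\mathcal R(x)-y)\big].
\]
On $\p\om$ we have $\mathcal R(x)=x$ and $\na\mathcal R=\bI-2\bn\otimes\bn$, so $\Phi\cdot\bn=0$. Moreover
\[
\na\Phi=\na^2h(x-y)+\chi\,(\na\mathcal R)^T\,\na^2h(\mathcal R(x)-y)\,\na\mathcal R+O(1).
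\]
The second term is nonnegative as a matrix, and $|\na\Phi|\le C|x-y|^{-\beta}$. Insert $\Phi$ in the momentum equation. By \eqref{SA}, the force and the friction contribute at most $CA$. Letting $\iota\to0$, we obtain
\begin{equation}\label{wt}
\int\frac{\Pi(x)}{|x-y|^\beta}\,dx\le C_\beta\Big(A+\int\frac{G(x)}{|x-y|^\beta}\,dx\Big),\qquad y\in\om .
\end{equation}

Let $\mathcal N$ be the inverse of $1-\Delta$ with Neumann conditions. Its kernel lies between two positive multiples of $|x-y|^{-1}$. This follows by integrating in time the two-sided Gaussian bounds for the Neumann heat kernel of a smooth bounded domain \cite{Da,CK}. For $a\in(0,1)$ define
\[
U=\mathcal N(\Pi^a),\qquad V=\mathcal N(A+G)=A+\mathcal NG .
\]
Both functions lie in $W^{2,q}\subset H^1$ and are at least one. By Young's inequality,
\[
\Pi^a|x-y|^{-1}\le\Pi|x-y|^{-\beta}+|x-y|^{-(1-a\beta)/(1-a)} .
\]
The last term is integrable when $\beta$ is close to one. Hence \eqref{wt} implies
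\begin{equation}\label{UV}
U\le C_aV\qquad\text{a.e.\ in }\om .
\end{equation}

{\it Step 4. Estimate of $V$.}
The first condition in \eqref{gam} says that $1+\omega/(1-1/\gamma)<6$. Also $q'<6$. We can therefore fix $\sigma>1$ and $a_0\in(1/\gamma,1)$, both close to one, such that
\begin{equation}\label{par}
l:=\frac{3(1+\sigma)}{\sigma}\ge\max\Big\{q',\ 1+\frac{\omega}{1-1/(a_0\gamma)}\Big\}.
\end{equation}
Let $a\in[a_0,1)$ and $a_1=1/(a\gamma)<1$. Constants may now depend on $a$. Put
\[
w=V^\sigma,\qquad E^{1+\sigma}=\int(A+G)w .
\]
The number $E$ is finite. Indeed, $V\in L^{3q/(3-2q)}$, and $l\ge q'$ is equivalent to $\sigma q'\le3q/(3-2q)$. We claim that
\begin{equation}\label{EA}
E\le CA .
\end{equation}

Let $V_L=\min\{V,L\}$. Test $(1-\Delta)V=A+G$ by $V_L^\sigma$ and let $L\to\infty$. This gives $\|V^{(1+\sigma)/2}\|_{H^1}^2\le CE^{1+\sigma}$, and so
\begin{equation}\label{wl}
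\|w\|_l\le CE^\sigma,\qquad\int(A+G)=\int V\le CE .
\end{equation}
Testing by $V_L^{\sigma-1}$ and using H\"older's inequality, we get
\begin{equation}\label{gw}
\int\frac{|\na w|^2}{w}\le C\int(A+G)V^{\sigma-1}\le C\big(E^{1+\sigma}\big)^{1-1/\sigma}E^{1/\sigma}=CE^\sigma .
\end{equation}

Next, let $h_L$ be the convex $C^1$ function which equals $y^\sigma$ for $y\le L$ and is affine for $y\ge L$. It satisfies $h_L(y)\le yh_L'(y)$. By \eqref{UV}, $U$ is bounded on $\{V<L\}$, so $Uh_L'(V)\in H^1$. Convexity and \eqref{UV} give
\[
\int\Pi^ah_L(V)=(U,h_L(V))_{H^1}\le(V,Uh_L'(V))_{H^1}=\int(A+G)Uh_L'(V)\le CE^{1+\sigma}.
\]
Consequently
\begin{equation}\label{Pw}
\int\Pi^aw\le CE^{1+\sigma}.
\end{equation}
For $\omega_1\in\{0,\omega\}$ we have $1+\omega_1/(1-a_1)\le l$ by \eqref{par}. So H\"older's inequality, \eqref{wl} and \eqref{Pw} yield
\begin{equation}\label{hold}
\int\tr w^{1+\omega_1}\le2\Big(\int\Pi^aw\Big)^{a_1}\Big(\int w^{1+\omega_1/(1-a_1)}\Big)^{1-a_1}\le CE^{a_1+\sigma(1+\omega_1)} .
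\end{equation}
Apply Lemma \ref{cap} to $V_L^\sigma$ with $K=E^\sigma$, and let $L\to\infty$. By \eqref{gw} and \eqref{hold},
\[
\int w|\na c|^2\le C(1+E^{a_1})E^\sigma .
\]
By \eqref{SA}, \eqref{wl} and $l\ge q'$, we also have $\int(A+|\bS_{ns}|)w\le CAE^\sigma$. Adding the two bounds gives $E\le C(A+E^{a_1})$. Since $a_1<1$, this proves \eqref{EA}.

{\it Step 5. Conclusion.}
For bounded $v\in H^1$, test $(1-\Delta)U=\Pi^a$ by $v^2/U$. This gives the classical ground state inequality
\[
\int\Pi^a\frac{v^2}{U}\le\|v\|_{H^1}^2,
\]
which extends to all $v\in H^1$. Put $\tau=2\sigma/(1+\sigma)\in(1,2)$. By H\"older's inequality, \eqref{UV}, \eqref{Pw} and \eqref{EA},
\begin{equation}\label{trace}
\int\Pi^a|v|^\tau\le\Big(\int\Pi^a\frac{v^2}{V}\Big)^{\tau/2}\Big(\int\Pi^aw\Big)^{1/(1+\sigma)}\le CA\|v\|_{H^1}^\tau .
\end{equation}
Take $r=1+\frac15(1-\frac1\gamma)$, which is admissible in Step 1. Then $r-\frac\tau2(1-\frac1\gamma)<1$. Fix $a\in[a_0,1)$ so close to one that
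\[
a\ge r-\frac\tau2\Big(1-\frac1\gamma\Big),\qquad1-a<(r-1)(\tau-1).
\]
The first inequality gives
\[
(\rho|\bu|^2)^r=(\rho|\bu|^2)^{r-\tau/2}\rho^{\tau/2}|\bu|^\tau\le\Pi^a|\bu|^\tau .
\]
By \eqref{trace} and \eqref{basic}, $\|\rho|\bu|^2\|_r\le CA^{1/r}\le C\|\Pi\|_r^{1/r}$. Now \eqref{red} bounds $\|\Pi\|_r$, and hence $A$.

Finally, for $1<r_1<\tau$, Young's inequality gives
\[
(\Pi|v|)^{r_1}\le\Pi^a|v|^\tau+\Pi^{r_1(\tau-a)/(\tau-r_1)} .
\]
By the second condition on $a$, the last exponent is less than $r$ when $r_1$ is close to one. Thus $\|\Pi v\|_{r_1}\le C$ whenever $\|v\|_{H^1}\le1$. This is \eqref{mult}.
\end{proof}

\subsection{$\delta$-limit for the solutions}
Assume \eqref{gam} and let $\delta\to0$. By \eqref{basic} and \eqref{rest}, Lemma \ref{comp} applies to $(\bu^\delta,\theta^\delta,\mu^\delta,c^\delta)$. Also $\delta z^\delta\na c^\delta\to0$ in $L^1$.

We apply Lemma \ref{dens} with $\bm=\rho\bu$, $\mathbb G=\bS_c$ and $\mathbf h=\bg+\delta z\na c$. Hypothesis (a) holds because $\Pi^\delta$ is bounded in $L^r$. Hypothesis (b) holds, with a smaller $r$, by Lemma \ref{comp}(i). The first alternative in (c) holds by Theorem \ref{thmdel}. Hence the limit $(\rho,\bu)$ is renormalized, and along a subsequence
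\begin{equation}\label{ae}
\rho^\delta\to\rho\ \text{ in }L^1\text{ and a.e.},\qquad\delta(\rho^\delta)^\Gamma\to0\ \text{ a.e.}
\end{equation}

\section{Proof of Theorem \ref{main}}

Assume \eqref{gam} first. For the approximate solutions, consider the quantities
\[
p_\delta,\quad\rho\bu,\quad\rho c\bu,\quad\rho\bu\otimes\bu,\quad\Big(\frac12\rho|\bu|^2+\rho e+\frac{\delta\rho^\Gamma}{\Gamma-1}+p_\delta\Big)\bu,\quad\rho s\bu .
\]
Each is bounded pointwise by $C\Pi(1+|\bu|+|\ln\theta|)$. By Proposition \ref{prop}, each is therefore bounded in $L^r$. By \eqref{ae} and Vitali's theorem, they converge in $L^1$ to the corresponding quantities with $\delta=0$.

The viscous, capillary, diffusive and boundary terms are handled by Lemma \ref{comp}(i), and the entropy production by Lemma \ref{comp}(ii). This proves items (1), (2), (4) and (5) of Definition \ref{def}. The identities $\int\rho^\delta=m_1$ and $\int(\rho^\delta+\delta)(c^\delta-c_0)=0$ give \eqref{mass}.

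Since $\rho^\delta+\delta\to\rho$ in $L^1$, Lemma \ref{comp}(iii) shows that $|c|<1$ a.e.\ in $\{\rho>0\}$ and that $\Delta c=\rho z$. By \eqref{mult} and Fatou's lemma, $\rho\mu\in L^1$. Hence $\rho\theta F'(c)\in L^1$ as well. The condition $\p_\bn c=0$ is preserved under weak convergence in $W^{2,r}$. This proves item (3).

Now assume \eqref{noslip} and $\frac32<\gamma\le\frac53$. Step 2 of the proof of Proposition \ref{prop} still bounds $\Pi$ in $L^r$ for some $r>1$. So $\rho$ is bounded in $L^{\gamma r}$, where $\gamma r>\frac32$. Together with \eqref{mean}, \eqref{therm} and \eqref{creg}, this gives \eqref{rest}. It also bounds $\rho\mu$ and $\rho s\bu$ in a Lebesgue space with exponent greater than one. The arguments above then apply to every term except the convective part of $\bQ$, which is absent from \eqref{en} when $\phi$ is constant. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{comp}.}
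Rellich's theorem and the compactness of the trace give a.e.\ convergence of $\bu_n$, $\mu_n$ and $\ln\theta_n$, both in $\om$ and on $\p\om$. The sequence $\theta_n$ is bounded in $L^{3\alpha}(\om)$ and in $L^{2\alpha}(\p\om)$. The sequence $\na c_n$ converges a.e., and it is bounded in $L^{2r}$ by the Gagliardo--Nirenberg inequality. This gives the strong convergences in (i).

The coefficients $\nu$, $\eta$ and $M$ then converge in $L^3$. So $\bS_{ns}$ and $M\na\mu$, which are bounded in $L^q$, converge weakly there to the right limits. Their factors $\bu_n$ and $\mu_n$ converge in $L^{q'}$, since $q'<6$.

The flux $\kappa\na\theta_n$ is the product of $\na(1+\theta_n)^{\alpha/2}$ and a continuous function of $\theta_n$ bounded by $C(1+\theta_n)^{1+\alpha/2}$. That function converges in $L^2$, because $\alpha+2<3\alpha$. Similarly, $\kappa\na\ln\theta_n$ is the product of $\sqrt\kappa\,\na\ln\theta_n$, which converges weakly in $L^2$, and $\sqrt\kappa$, which converges strongly. This proves (i).

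Each term of $\Sigma$ has the form $a_n|\mathbf w_n|^2$, where $a_n\ge0$ converges a.e.\ to a finite limit and $\mathbf w_n$ converges weakly in $L^2$. Egorov's theorem gives the lower semicontinuity of these terms. Fatou's lemma handles the boundary integral. This proves (ii).

For (iii), we may assume that $\tr_n\to\tr$ a.e. At almost every point where $\tr>0$ and $|c|=1$, we have $|z_n|\to\infty$, because $\theta>0$. By Fatou's lemma these points form a null set. Hence $\sqrt{\tr_n}z_n\to\sqrt{\tr}z$ a.e.\ in $\{\tr>0\}$, which identifies the weak $L^2$ limit on that set. Multiplying by $\sqrt{\tr_n}$, which converges to $\sqrt{\tr}$ in $L^2$, gives $\tr_nz_n\rightharpoonup\tr z$ in $L^1$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{dens}.}
We use the renormalization lemma of DiPerna and Lions \cite{DL,NS} in the following form. Let $0\le\varrho\in L^2$, $\bu\in\bX$ and $h\in L^1$ satisfy $\int\varrho\bu\cdot\na\phi=\int h\phi$ for all $\phi\in C^\infty(\ob)$. Then, for $b\in C^1$ constant for large arguments,
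\begin{equation}\label{DL}
\int b(\varrho)\bu\cdot\na\phi=\int\big((\varrho b'(\varrho)-b(\varrho))\dv\bu+b'(\varrho)h\big)\phi .
\end{equation}
This is the whole-space statement, applied to the zero extensions of $\varrho$ and $h$ and to any $H^1$ extension of $\bu$.

We also note that a renormalized pair satisfies
\begin{equation}\label{Tk0}
\int T_k(\rho)\dv\bu=0 .
\end{equation}
To see this, approximate $T_k$ uniformly by $C^1$ functions $B$ that vanish near zero and are constant near infinity. Then take $\phi=1$ and $b(y)=-y\int_y^\infty B(y')y'^{-2}dy'$ in \eqref{ren}. In particular, $\int T_k(\rho_n)\dv\bu_n\le0$ under either alternative in (c).

Let $\cY_x$ be the Young measure of a subsequence of $\rho_n$. Write $\iint$ for integration with respect to $d\cY_x(y)\,d\cY_x(y')$, and put
\[
\overline{T_k}=\langle\cY_x,T_k\rangle,\qquad w_n=T_k(\rho_n)-\overline{T_k},\qquad d_k=|T_k(y)-T_k(y')| .
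\]

{\it Step 1. The effective viscous flux.}
Extend $w_n$ by zero and put $\Psi_n=\na\Delta^{-1}w_n$ in $\R^3$. Then $\Psi_n\to0$ uniformly on $\ob$, and $\na\Psi_n\rightharpoonup0$ in every $L^l$ with $l<\infty$. Test (b) by $\phi\Psi_n$, where $\phi\in C_0^\infty(\om)$. The terms containing $\na\phi$, $\mathbb G_n$ or $\mathbf h_n$ tend to zero.

The convective term also tends to zero. Indeed, $\bm_n\cdot\na\Psi_n^i=\dv(\bm_n\Psi_n^i)$ tends to zero in distributions, hence weakly in $L^{r_1}$ for $1<r_1<r$. Let $\bu_n^L$ be the projection of $\bu_n$ onto the ball of radius $L$. It converges in every $L^l$, $l<\infty$, so its contribution vanishes. The remainder is controlled by
\[
\||\bm_n||\bu_n-\bu_n^L|\|_{r_1}\le C|\{|\bu_n|>L\}|^{1/r_1-1/r},
\]
which is small for large $L$, uniformly in $n$.

For the viscous term, note that $\na\Psi_n$ is symmetric with trace $w_n$. For $\chi\in C_0^\infty(\om)$, integration by parts gives
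\[
\int\chi\big(\na\bu_n:\na\Psi_n-w_n\dv\bu_n\big)=\int\big(\p_j\chi\dv\bu_n-\p_i\chi\,\p_ju_n^i\big)\Psi_n^j\longrightarrow0 .
\]
The viscosities converge in $L^3$, and $\phi\nu(\theta,c)$ can be approximated in $L^3$ by such $\chi$. With $\zeta=(\frac43\nu+\eta)(\theta,c)$, we conclude that
\[
\int\phi\,p_nw_n-\int\phi\,\zeta w_n\dv\bu_n\longrightarrow0 .
\]

By (a), $(\delta_n-\delta)\rho_n^\Gamma\to0$ in $L^1$. Put $\mathsf p(y)=y^\gamma+\delta y^\Gamma+\theta y$. Then $p_nw_n$ converges weakly to
\[
\mathcal C_k=\frac12\iint\big(\mathsf p(y)-\mathsf p(y')\big)\big(T_k(y)-T_k(y')\big)\ge\frac12\iint\big(d_k^{\gamma+1}+\theta d_k^2\big).
\]
Thus $w_n\dv\bu_n\rightharpoonup\mathcal C_k/\zeta$ in $L^2$, and
\begin{equation}\label{flux}
\int\frac{\mathcal C_k}{\zeta}=\lim_{n\to\infty}\int w_n\dv\bu_n .
\end{equation}

{\it Step 2. The variance is integrable.}
Put $\mathcal V_k=\frac12\iint d_k^2$, so that $\|w_n\|_2^2\to\int\mathcal V_k$. We have $\zeta\le C(1+\theta)$ and
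\[
\frac{d_k^{\gamma+1}+\theta d_k^2}{1+\theta}\ge\min\{d_k^{\gamma+1},d_k^2\}\ge d_k^2-1 .
\]
Hence \eqref{flux} gives $\int\mathcal V_k\le C+C(\int\mathcal V_k)^{1/2}$, with $C$ independent of $k$. By Fatou's lemma,
\begin{equation}\label{var}
\mathcal V:=\frac12\iint|y-y'|^2\in L^1(\om).
\end{equation}

{\it Step 3. The limit is renormalized.}
Under the second alternative in (c), this is \eqref{DL} with $h=0$. Under the first, take $b=T_k$ in \eqref{ren} and let $n\to\infty$. This shows that \eqref{DL} applies to $\varrho=\overline{T_k}$ and
\[
h=h_k:=\overline{(\rho T_k'(\rho)-T_k(\rho))\dv\bu}.
\]
Let $b'$ vanish on $[L,\infty)$, and put $\om_k=\{\overline{T_k}\le L\}$. Since $|yT_k'-T_k|\le2k\mathbf 1_{\{y\ge k\}}$,
\[
\int|b'(\overline{T_k})h_k|\le C\Big(\int_{\om_k}k^2\,\cY_x([k,\infty))\Big)^{1/2}.
\]
If $k\ge4L$ and $x\in\om_k$, Markov's inequality gives $\cY_x([0,2L])\ge\frac12$. Therefore
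\[
k^2\,\cY_x([k,\infty))\le8\iint|y-y'|^2\,\mathbf 1_{\{|y-y'|\ge k/2\}} .
\]
By \eqref{var} and dominated convergence, the right side tends to zero in $L^1(\om)$. Since $\overline{T_k}\to\rho$ a.e., letting $k\to\infty$ in \eqref{DL} gives \eqref{ren}.

{\it Step 4. Strong convergence.}
By \eqref{flux}, the inequality $\int T_k(\rho_n)\dv\bu_n\le0$, and \eqref{Tk0} for the limit pair,
\[
\int\frac{\mathcal C_k}{\zeta}\le\int\big(T_k(\rho)-\overline{T_k}\big)\dv\bu .
\]
The function $T_k(\rho)-\overline{T_k}$ tends to zero a.e. It is dominated by $\langle\cY_x,|y-\rho|\rangle\le\sqrt{\mathcal V}\in L^2$. So the right side tends to zero as $k\to\infty$, and Fatou's lemma gives $\iint|y-y'|^{\gamma+1}=0$ a.e.\ in $\om$. Thus $\cY_x$ is a Dirac mass for almost every $x$, and $\rho_n\to\rho$ in $L^1$. \qed

\end{document}
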